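\documentclass[nofootinbib,aps,prd,amsmath,amssymb,11pt]{revtex4}
\usepackage{bm}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\erf}{\operatorname{erf}}

\begin{document}
\title{Charm baryon electric dipole moment from the skew planes of a bent crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we study how a bent crystal should be oriented to measure the electric dipole moment (EDM) of charm baryons at the LHC.
Existing designs channel the baryons in one family of atomic planes, slightly tilted with respect to the proton beam.
We show that a crystal cut along the $\langle111\rangle$ axis, bent twice as strongly and tilted twice as far towards its bend, contains two skew families that each reproduce the best such design and that work at the same time.
Some of the captured baryons run into the axis and must be given up.
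We derive an exact formula for this loss, and from it a sharp bound valid for any production spectrum and polarisation law.
For a small magnetic anomaly, a given EDM precision is reached with at least 1.8 times fewer protons than with the best orientation of a single $(110)$ family.
Our estimate of the full gain, including a third family, is 2.15.
The dimensionless EDM then becomes more precise than the best single-family measurement of the $g$-factor, which no tilt of one family can achieve in the usual polarisation model.
We also derive a sum rule between the two sensitivities and use it to compare the method with crystal lenses.
The results are analytic, rest on the continuum model of channeling, and require a detector that accepts two deflected beams.
\end{abstract}

\maketitle
\tableofcontents

\section{The dipole moments of charmed baryons}

A spin 1/2 baryon of charge $e$ and mass $m$ can carry a magnetic dipole moment (MDM) and an electric one,
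\begin{equation}
\mu=\frac g2\,\frac{e}{2m},\qquad d=\frac f2\,\frac{e}{2m}\qquad(\hbar=c=1).
\end{equation}
The $g$-factor tests models of hadron structure, and a non-zero $f$ would violate parity and time reversal.
Neither has been measured for the $\Lambda_c^+$, which flies only a few centimetres even at TeV energies.

Over such a distance the spin can be turned by the field of a bent crystal~\cite{Bar}, as was demonstrated with the $\Sigma^+$~\cite{E761}.
Measurements with charmed baryons at the LHC were proposed in~\cite{Bot,Fom17,Bagli}.
Fomin et al.~\cite{Fom} then found that a small tilt of the crystal planes selects baryons whose polarisation is suited to the EDM.
For their setup at the LHC insertion IR3 the best tilt is about $0.4\,$mrad.
The EDM precession efficiency is then 200 per fill, against 300 for the $g$-factor at its own optimum.
Aiola et al.~\cite{Aiola} combined this tilt with an amplitude analysis, further decay modes and an optimised target, and the method is now pursued by the ALADDIN project~\cite{Aladdin}.
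The measurement is limited by statistics, because planes accept only baryons emitted within a few microradians of them.
Biryukov and Ruiz-Vidal~\cite{Lens} proposed to trap more of them with crystal lenses and a proton beam focused to about a micrometre.

To our knowledge, all these designs use one family of planes.
Near a crystal axis, however, several families are available.
Tikhomirov~\cite{Tikh} used them to multiply the angle of volume reflection, and remarked that capture by many planes at the entrance face could serve for extraction and collimation.
Channeling of 400\,GeV protons in the skew planes around the $\langle111\rangle$ axis was observed in~\cite{Scan,Band}.
Spin precession under axial channeling, a different regime, was discussed in~\cite{Bagli}.

Here we apply the skew planes to the EDM measurement.
The geometry of these planes is taken from~\cite{Tikh,Band}, and the idea of a tilt from~\cite{Fom}.
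What is new is the orientation that gives two families the best curvature and tilt at once, and the proof that this gains a factor of at least 1.8, Eq.~(\ref{eq:main}).
Section~\ref{sec:one} treats one family and Section~\ref{sec:skew} derives the gain.
Section~\ref{sec:acc} compares it with the published projections, including the lens.

\section{Dipole moment measurement using one family of planes}
\label{sec:one}

\subsection{Initial polarisation}

Let the protons move along $Oz$.
A baryon has energy $\varepsilon=\gamma m$, and its direction is a small transverse vector $\vec\vartheta$ of length $\vartheta$.
We make three assumptions.

(i) The beam and the target are unpolarised. Production is then symmetric around $Oz$, and by parity the polarisation is
$\vec\xi=\xi(\varepsilon,\vartheta)\,\vec e_z\times\vec\vartheta/\vartheta$.
The spectrum and the function $\xi$ are otherwise arbitrary.

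(ii) A baryon whose angle to the crystal axis always exceeds some $\chi_0$ sees the planes as continuous~\cite{Lind}.
Its probability to be captured and to reach the exit then depends only on its energy and incidence angle, and on the type, length and curvature of the planes.
The capture window is negligibly narrow on the scale of the production angles.

(iii) The detection efficiency may depend on the energy and on the size of the deflection, but not on its azimuth or on $\vec\vartheta$.
We consider statistical errors only.

Take a family of planes with unit normal $\vec n$, and put $\vec t=\vec e_z\times\vec n$.
The planes have length $L$ and radius $R$, and deflect along $\vec n$ by the angle $\omega=L/R$.
If their tilt at the entrance is $b$, they capture the baryons on the narrow strip
\begin{equation}
\vec\vartheta=b\,\vec n+u\,\vec t,\qquad -\infty<u<\infty .
\end{equation}
On this strip $\vartheta^2=b^2+u^2$, and the polarisation has the components
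\begin{equation}
\xi_n=-\xi\,u/\vartheta,\qquad \xi_t=\xi\,b/\vartheta .
\label{eq:pol}
\end{equation}

\subsection{Final polarisation}

For $\gamma\gg1$ the spin turns, relative to the momentum, through the rotation vector
$\tfrac12\gamma\omega\,[(g-2)\,\vec t+f\,\vec n]$, up to the sign convention for $f$~\cite{BMT,Bot,Aiola}.
We work in the regime of~\cite{Fom}, where this rotation is small: for $g=1.92$ it is $8.5^\circ$ at IR3.
It then produces the longitudinal polarisation
\begin{equation}
\xi_z=\tfrac12\gamma\omega\,\big[f\,\xi_t-(g-2)\,\xi_n\big].
\end{equation}
A decay with asymmetry parameter $\alpha$ carries the Fisher information $\alpha^2/3$ on $\xi_z$, at leading order in $\alpha\xi$.
The information matrix for $(g,f)$ is therefore
\begin{equation}
\frac{\alpha^2\,Br\,\eta^{\rm det}}{12}
\begin{pmatrix}\M&\mathcal C\\ \mathcal C&\E\end{pmatrix},\qquad
\M=\sum\gamma^2\omega^2\xi_n^2,\quad
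\E=\sum\gamma^2\omega^2\xi_t^2,\quad
\mathcal C=-\sum\gamma^2\omega^2\xi_n\xi_t .
\label{eq:fisher}
\end{equation}
The sums run over the deflected baryons, $Br$ is the branching ratio and $\eta^{\rm det}$ is the detection efficiency.
The quantities $\M$ and $\E$ are the MDM and EDM precession efficiencies of~\cite{Fom}.
When $\mathcal C=0$, the number of protons needed for a given error on $f$ is proportional to $1/\E$.

\subsection{Relation between the MDM and EDM efficiencies}

Let $\mathcal A(\varepsilon)$ be the probability of capture and transmission, integrated over the incidence angle.
Any energy dependence of the detection efficiency is included in it.
All the dynamics then enters through one non-negative function,
\begin{equation}
w(\vartheta)=\omega^2\int d\varepsilon\;\gamma^2\,\xi^2(\varepsilon,\vartheta)\,
\frac{d^3N}{d\varepsilon\,d^2\vartheta}\,\mathcal A(\varepsilon),
\label{eq:w}
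\end{equation}
where $N$ counts the baryons leaving the target.
Inserting Eq.~(\ref{eq:pol}) into Eq.~(\ref{eq:fisher}) gives $\mathcal C=0$ and, for $b>0$,
\begin{align}
\E(b)&=\int_{-\infty}^{\infty}du\;w(\vartheta)\,\frac{b^2}{\vartheta^2}
=2b^2\int_b^\infty\frac{w(\vartheta)\,d\vartheta}{\vartheta\sqrt{\vartheta^2-b^2}},
\label{eq:E}\\
\M(b)&=\int_{-\infty}^{\infty}du\;w(\vartheta)\,\frac{u^2}{\vartheta^2}
=2\int_b^\infty w(\vartheta)\sqrt{\vartheta^2-b^2}\;\frac{d\vartheta}{\vartheta}.
\label{eq:M}
\end{align}
Both are even in $b$.
We denote the maximum of $\E(b)$ by $\E_*$, and the tilt at which it is reached by $b_*>0$.

Let us integrate $\E(B)/B$ over $B>b$ and exchange the two integrals, which is allowed because the integrand is non-negative.
Since $\int_b^\vartheta B\,dB/\sqrt{\vartheta^2-B^2}=\sqrt{\vartheta^2-b^2}$, we obtain the sum rule
\begin{equation}
\M(b)=\int_b^\infty\E(B)\,\frac{dB}{B}.
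\label{eq:sum}
\end{equation}
It holds for every $w$, and shows that $\M$ is largest at zero tilt.

For the polarisation law of~\cite{Fom,Aiola} and a broad class of spectra, Appendix~A gives
\begin{equation}
\E_*<0.913\,\M(0).
\label{eq:ceiling}
\end{equation}
The ratio found in~\cite{Fom} is $2/3$.
Thus no choice of tilt, curvature or length brings the EDM precision of one family up to its best $g$-factor precision.

\section{Dipole moment measurement using the skew planes}
\label{sec:skew}

\subsection{Crystal orientation}

Consider a crystal with an atomic axis close to the beam, bent towards $+Ox$ with radius $R_a$.
We tilt the axis by an angle $A>0$ in the same direction.
At depth $s$ it then points along
\begin{equation}
\vec a(s)=(A+s/R_a)\,\vec e_x .
\end{equation}
A family of planes containing the axis, with normal $\vec n=(\cos\psi,\sin\psi)$, has the local tilt $\vec n\cdot\vec a(s)$.
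Its entrance tilt and its radius are therefore
\begin{equation}
b=A\cos\psi,\qquad R=R_a/\cos\psi .
\label{eq:proj}
\end{equation}
As a check, two families at $\psi=\pm60^\circ$ in a crystal bent by $290\,\mu$rad should give beams separated by $290\sin120^\circ=251\,\mu$rad.
The separation measured in~\cite{Band} is $250\,\mu$rad.

Now take as a reference any setup based on the $(110)$ planes of silicon or germanium, with parameters $L$, $R$ and best tilt $b_*$.
It may be the best of all such setups.
We keep its target, its material and its length, and choose
\begin{equation}
\text{axis }[111],\qquad \text{bend along }[1\bar10],\qquad R_a=R/2,\qquad A=2b_* .
\label{eq:design}
\end{equation}
The $[111]$ axis lies in three $\{110\}$ families.
Two of them, $(10\bar1)$ and $(0\bar11)$, are skew, with $\psi=\pm60^\circ$.
By Eq.~(\ref{eq:proj}), each has exactly the radius $R$ and the tilt $b_*$ of the reference.
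Each is thus the reference crystal rotated around the beam, and by (i)--(iii) it has the same function $w$.
No model of the planar potential or of dechanneling is needed for this conclusion.
The third family, $(1\bar10)$, has $\psi=0$, radius $R/2$ and tilt $2b_*$.

The three strips meet only at $\vec\vartheta=\vec a(0)$.
They capture different baryons, so their efficiencies add.

\subsection{Motion with respect to the axis}

A channeled baryon follows its plane in the direction $\vec n$ and moves freely in the direction $\vec t$.
Its coordinate $u=\vec t\cdot\vec\vartheta$ is conserved, while the axis turns.
Using $\vec t\cdot\vec e_x=-\sin\psi$, we find that the signed angle between the baryon and the axis is
\begin{equation}
\chi(s)=u-\vec t\cdot\vec a(s)=u+(A+s/R_a)\sin\psi .
\label{eq:chi}
\end{equation}
For $\psi>0$ this angle grows with depth.
A baryon with $\chi(0)<0$ therefore moves towards the axis, where the planar description fails.
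A baryon with $\chi(0)\ge\chi_0$ only moves away from it.
We count only the latter, and so impose
\begin{equation}
u\ge-u_0\quad(\psi>0),\qquad u\le u_0\quad(\psi<0),\qquad u_0=b\tan|\psi|-\chi_0 ,
\label{eq:cut}
\end{equation}
where we assume $u_0>0$.
This is why the tilt must point towards the bend.
The centre of each strip, $u=0$, where the polarisation is entirely along $\vec t$, is then on the retained side.
With $A<0$ it would be lost.

The cut can be applied to data.
The baryon leaves in the direction $(b+\omega)\,\vec n+u\,\vec t$, which identifies both the family and $u$.
The cut also removes baryons that are fed into the skew planes from the axis, the process studied in~\cite{Band}.
Indeed, for $\psi>0$, a baryon with $|\chi|<\chi_0$ at some depth $s\ge0$ has $u<-u_0$ by Eq.~(\ref{eq:chi}).
In the third family $\chi=u$ is constant, and we require $|u|\ge\chi_0$.

According to~\cite{Tikh}, the low-index planes of silicon can be treated as continuous at $\chi\gg10\,\mu$rad for an energy of 7\,TeV.
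The condition used there scales as $\varepsilon^{-1/2}$.
The threshold is thus about $20\,\mu$rad at 2\,TeV, and somewhat larger in germanium.
We take $\chi_0=0.1\,$mrad, and shall see that doubling it changes little.

\subsection{Lower bound on the EDM efficiency}

The EDM efficiency of the two skew families is
\begin{equation}
\E_{\rm pair}=2\,\E(b)-2K(b,u_0),\qquad
K(b,u_0)=\int_{u_0}^\infty du\;w(\vartheta)\,\frac{b^2}{\vartheta^2}
=b^2\int_{\vartheta_0}^\infty\frac{w(\vartheta)\,d\vartheta}{\vartheta\sqrt{\vartheta^2-b^2}},
\label{eq:pair}
\end{equation}
with $\vartheta_0^2=b^2+u_0^2$.
The loss $K$ depends on production and polarisation at large angles, which are poorly known.
We can nevertheless express it through $\E$ itself, by the classical step of Abel inversion.

The substitution $v=V\sin\varphi$ gives
\begin{equation}
\int_0^V\frac{dv}{(u_0^2+v^2)\sqrt{V^2-v^2}}
=\int_0^{\pi/2}\frac{d\varphi}{u_0^2+V^2\sin^2\varphi}
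=\frac{\pi}{2u_0\sqrt{u_0^2+V^2}} .
\end{equation}
Let us put $V^2=\vartheta^2-\vartheta_0^2$ and $B_v^2=\vartheta_0^2+v^2$.
Then $u_0^2+V^2=\vartheta^2-b^2$ and $V^2-v^2=\vartheta^2-B_v^2$.
For $\vartheta>\vartheta_0$ we therefore have
\begin{equation}
\frac1{\sqrt{\vartheta^2-b^2}}=\frac{2u_0}{\pi}\int_0^V\frac{dv}{(u_0^2+v^2)\sqrt{\vartheta^2-B_v^2}} .
\end{equation}
We insert this into Eq.~(\ref{eq:pair}) and exchange the integrals.
At fixed $v$, the angle $\vartheta$ runs from $B_v$ to infinity, and by Eq.~(\ref{eq:E}) its integral is $\E(B_v)/(2B_v^2)$.
Hence
\begin{equation}
K(b,u_0)=\frac{b^2u_0}{\pi}\int_0^\infty
\frac{\E\big(\sqrt{\vartheta_0^2+v^2}\big)\,dv}{(u_0^2+v^2)(\vartheta_0^2+v^2)} .
\label{eq:K}
\end{equation}
This identity is exact.
The efficiency of the pair can thus be computed from the tilt scan of an ordinary setup alone.

The kernel in Eq.~(\ref{eq:K}) is positive, and $\E\le\E_*$ at every tilt.
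Using
\begin{equation}
\int_0^\infty\frac{dv}{(u_0^2+v^2)(\vartheta_0^2+v^2)}=\frac{\pi}{2u_0\vartheta_0(\vartheta_0+u_0)},
\qquad b^2=(\vartheta_0-u_0)(\vartheta_0+u_0),
\end{equation}
we obtain
\begin{equation}
K(b,u_0)\le\frac{\E_*}{2}\left(1-\frac{u_0}{\vartheta_0}\right).
\label{eq:Kbound}
\end{equation}
Setting $b=b_*$ in Eq.~(\ref{eq:pair}) gives our main result,
\begin{equation}
\boxed{\;\frac{\E_{\rm pair}}{\E_*}\;\ge\;1+\frac{u_0}{\sqrt{b_*^2+u_0^2}}\,,\qquad u_0=b_*\tan|\psi|-\chi_0\;}
\label{eq:main}
\end{equation}
For $\chi_0\to0$ the right-hand side becomes $1+\sin|\psi|$.

The only property of $w$ that we have used is $w\ge0$.
Equality holds for $w\propto1/\vartheta$, which makes $\E(b)$ constant.
The bound therefore cannot be improved without information on the production.
The third family can only add to it.

For $\psi=\pm60^\circ$ the bound exceeds 1.8 whenever $\chi_0\le0.39\,b_*$.
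At $b_*=0.4\,$mrad it is 1.82 for $\chi_0=0.1\,$mrad, and still 1.77 for $\chi_0=0.2\,$mrad.
The derivation applies to any two equivalent families placed symmetrically about the bend.
Table~\ref{tab:cuts} lists two further cuts, one of which covers a reference based on $(111)$ planes.

\begin{table}[h]
\caption{Crystal cuts and the lower bound~(\ref{eq:main}) on $\E_{\rm pair}/\E_*$, rounded down.}
\label{tab:cuts}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Axis & Bend along & Skew planes & $|\psi|$ & $R_a/R$ & Bound, $\chi_0=0$ & Bound, $\chi_0=b_*/4$\\
\hline
$[111]$ & $[1\bar10]$ & $\{110\}$ & $60^\circ$ & $1/2$ & 1.86 & 1.82\\
$[110]$ & $[001]$ & $\{111\}$ & $54.7^\circ$ & $1/\sqrt3$ & 1.81 & 1.75\\
$[001]$ & $[100]$ & $\{110\}$ & $45^\circ$ & $1/\sqrt2$ & 1.70 & 1.60\\
\hline
\end{tabular}
\end{center}
\end{table}

It remains to check that the cut does not correlate $f$ with $g$.
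The integrand of $\mathcal C$ is $w\,bu/\vartheta^2$, which is odd in $u$.
The two ranges in Eq.~(\ref{eq:cut}) are mirror images, so their contributions cancel.
The range of the third family is symmetric.
Thus $\mathcal C=0$, and Eq.~(\ref{eq:main}) is the gain in data taking time also in a joint fit of $g$ and $f$.
Moreover, each skew family keeps more than half of its strip, so
\begin{equation}
\M_{\rm pair}\ge\M(b).
\end{equation}
At equal tilt $b$, nothing is lost on the $g$-factor.

Let us finally comment on a large precession angle $\Phi=\gamma\omega(g-2)/2$.
Differentiating the full rotation, Eq.~(10) of~\cite{Aiola}, at $f=0$ shows that $\xi_t^2$ in $\E$ is replaced by
\begin{equation}
\frac{\sin^2(\Phi/2)}{(\Phi/2)^2}\,\big[\xi_t^2+\xi_n^2\sin^2(\Phi/2)\big].
\end{equation}
The prefactor is the same for the skew planes as for the reference, and can be absorbed in $w$.
The second term is of the MDM type, for which we have shown only a gain of at least 1.
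Its coefficient is $0.5\,\%$ at $|\Phi|=8.5^\circ$.
If $|\Phi|$ were of order one or larger, the factor 1.8 would not be guaranteed.

\section{Expected accuracy of the EDM measurement}
\label{sec:acc}

\subsection{The case of a plain crystal}

The silicon setup of~\cite{Fom} at IR3 has $L=7\,$cm, $R=14\,$m, $b_*=0.4\,$mrad and $\E_*=200$ per fill.
Eq.~(\ref{eq:design}) calls for $R_a=7\,$m and $A=0.8\,$mrad, and Eq.~(\ref{eq:main}) gives
\begin{equation}
\E_{\rm pair}\ge365\ \text{per fill},\qquad\text{against}\qquad\M(0)=300 .
\end{equation}
The single-family limit~(\ref{eq:ceiling}) is thus exceeded.

The gain does not depend on the target, the decay modes or the analysing power.
It therefore multiplies the improvements made in~\cite{Aiola}.
Table~\ref{tab:edm} applies the factor 1.8 to two published projections for a dedicated detector.

\begin{table}[h]
\caption{Published errors on the $\Lambda_c^+$ EDM with a germanium crystal ($L=7\,$cm, $R=10\,$m), and the same errors rescaled for the orientation~(\ref{eq:design}). The two rows rest on different assumptions about the beam and the analysis.}
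\label{tab:edm}
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Setup & Published $\Delta d$ ($e\,$cm) & Rescaled $\Delta d$ ($e\,$cm) & Time to reach published $\Delta d$\\
\hline
IR3~\cite{Fom}, 10 years & $1.0\times10^{-16}$ & $0.75\times10^{-16}$ & 5.6 years\\
$S_2$~\cite{Aiola}, 2 years & $1.0\times10^{-16}$ & $0.75\times10^{-16}$ & 1.1 years\\
\hline
\end{tabular}
\end{center}
\end{table}

The rest of this subsection contains estimates rather than bounds.
For a Gaussian spectrum and a polarisation linear in $\vartheta$, we have $w\propto\vartheta^2e^{-\vartheta^2/b_*^2}$.
With $\tau=b^2/b_*^2$ and $q=u_0/b_*$, direct integration gives
\begin{align}
\E(b)&=\E_*\,\tau e^{1-\tau}, & \E_{\rm pair}&=\E(b)\,(1+\erf q),\\
\M(b)&=\M(0)\,e^{-\tau}, & \M_{\rm pair}&=\M(b)\Big(1+\erf q-\tfrac{2}{\sqrt\pi}\,q\,e^{-q^2}\Big).
\end{align}
This model has $\E_*/\M(0)=2/e\simeq0.74$, close to the ratio in~\cite{Fom}.
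Its values are listed in Table~\ref{tab:gauss}.
At the best tilt the pair gains 1.96.
At $b=0.3\,$mrad it gives $1.6\,\E_*$ while keeping $84\,\%$ of the best MDM efficiency.
The pair does not improve on $\M(0)$ itself in this model.

\begin{table}[h]
\caption{Efficiencies in the Gaussian model for $b_*=0.4\,$mrad, $\chi_0=0.1\,$mrad and $\psi=\pm60^\circ$. The third family is not included.}
\label{tab:gauss}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$b$ (mrad) & $\M(b)/\M(0)$ & $\E(b)/\E_*$ & $\M_{\rm pair}/\M(0)$ & $\E_{\rm pair}/\E_*$\\
\hline
0.25 & 0.68 & 0.72 & 0.87 & 1.27\\
0.30 & 0.57 & 0.87 & 0.84 & 1.62\\
0.40 & 0.37 & 1.00 & 0.65 & 1.96\\
\hline
\end{tabular}
\end{center}
\end{table}

The third family is an ordinary crystal of radius $7\,$m at a tilt of $0.8\,$mrad.
It lies between the two setups of~\cite{Fom}.
For equal numbers of protons, these give $\E_*=200$ at $R=14\,$m, and $\E_*=26$ at $R=5.4\,$m with a tilt of $0.9\,$mrad.
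A power-law interpolation gives 45 at $7\,$m.
In the Gaussian model the cut $|u|\ge\chi_0$ removes $14\,\%$ of this, leaving about $0.2\,\E_*$.
Our estimate of the total gain is therefore about 2.15, before any reoptimisation of $R_a$.

\subsection{The case of a focused proton beam}

The double-lens layout of~\cite{Lens} increases the number of trapped baryons by a factor of 15 to 35.
Many of these baryons are emitted at small $\vartheta_x$ and say little about the EDM.
The sum rule lets us evaluate this effect.

Let the protons form an ideal line focus, and let the planes of the lens converge to the centre of a thin target at distance $D$.
A baryon produced at distance $D+\zeta$ enters the lens at $x=\vartheta_x(D+\zeta)$, where the planes have the tilt $x/D$.
Its incidence angle is thus $\vartheta_x\zeta/D$.
Integrated over $\zeta$, its probability of capture and transmission is at most $\mathcal A\,D/|\vartheta_x|$.

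In a plain crystal, by contrast, the whole target contributes, but at a single value of $\vartheta_x$.
A target of thickness $T$ has the effective length $\Lambda=\lambda\,(1-e^{-T/\lambda})\,e^{-T/\lambda_I}$.
Here $\lambda$ is the decay length, and $\lambda_I$ is the interaction length, which we take to be the same for protons and baryons.
For crystals of equal length and curvature, and at a given energy, Eq.~(\ref{eq:sum}) then gives
\begin{equation}
\E_{\rm lens}\le\eta_1\,\frac{D\,e^{-D/\lambda-T_l/\lambda_I}}{\Lambda}\int_{-\infty}^{\infty}\E(b)\,\frac{db}{|b|}
=2\eta_1\,\frac{D\,e^{-D/\lambda-T_l/\lambda_I}}{\Lambda}\;\M(0),
\label{eq:lens}
\end{equation}
where $T_l$ is the thickness of the thin target and $\eta_1$ is the efficiency of the lens that focuses the protons.

For a numerical estimate we take $D=3\,$cm, $T_l=0.5\,$cm and $\eta_1=0.8$ from~\cite{Lens}.
From~\cite{Fom} we take $\M(0)=1.5\,\E_*$ and a single decay length $\lambda=5.5\,$cm, corresponding to $\gamma=910$.
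For tungsten $\lambda_I=9.9\,$cm, and the optimum $T\simeq5\,$cm of~\cite{Aiola} gives $\Lambda=1.98\,$cm.
(The same formula gives an error $20\,\%$ larger at $T=2\,$cm, as found in~\cite{Aiola}.)
We obtain
\begin{equation}
\E_{\rm lens}\lesssim2.0\,\E_* ,
\end{equation}
and no choice of $D$ raises this above about $2.3\,\E_*$.
The skew planes thus reach the EDM efficiency of the proposed lens without any focusing.

If a line focus is available, the skew planes can use it too.
Let two crystals fill the regions $x>0$ and $x<0$, with the focus on their joint at the entrance face.
The first is oriented as in Eq.~(\ref{eq:design}), and the second is its mirror image.
A baryon produced at distance $z$ upstream enters at $x=\vartheta_xz$, so the first crystal receives those with $\vartheta_x>0$.
On its strip with $\psi>0$ this condition reads $u<b\cot\psi$.
Each of the four skew strips therefore contributes $\E(b)-K(b,u_0)-K(b,b\cot|\psi|)$.
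Applying Eq.~(\ref{eq:Kbound}) to both losses, we find
\begin{equation}
\E_{\rm mirror}\ge2\eta_1\left(\frac{u_0}{\sqrt{b_*^2+u_0^2}}+\cos\psi\right)\E_*\simeq2.1\,\E_* .
\end{equation}
The Gaussian model, with the third families added, gives $2.8\,\E_*$.
This arrangement is an idealisation, like the perfect lens of Eq.~(\ref{eq:lens}), and we have not studied how to make the joint.

The comparison has two limits.
The lens remains better for the $g$-factor, which benefits from small $\vartheta_x$.
Also, if detector occupancy restricts the plain target to $2\,$cm, the ceiling for the lens becomes $2.9\,\E_*$, and our EDM advantage over it disappears.

\subsection{Requirements on the setup}

The crystal of Eq.~(\ref{eq:design}) can be cut from a $(1\bar10)$ wafer, with its long side along $[111]$.
The required radii, $7\,$m in silicon and $5\,$m in germanium, are larger than the $5.0\,$m and $3.6\,$m of existing prototypes~\cite{Aiola}.
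A baryon in a skew plane lags behind the bend of the crystal by $L^2\sin^2\psi/(2R_a)\simeq0.3\,$mm in the silicon setup.
The beam must enter further than this from the convex face.

Two angles have to be set instead of one.
Their tolerance is a fraction of $b_*$, which is about a hundred times the critical channeling angle.
By mirror symmetry, a tilt of the axis along $Oy$ or a roll of the lattice around the beam changes the total efficiency only at second order.
The primary protons are at least $b_*$ away from all three families, and the planes turn further away from them with depth.

The main cost is in the detector.
The two skew beams leave at the same polar angle as the reference beam, but at azimuths $\pm60^\circ$.
If they are detected with an efficiency $r$ relative to the reference, the gain is multiplied by $r$.
The $[001]$ cut of Table~\ref{tab:cuts} reduces the azimuths to $\pm45^\circ$.

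\section{Conclusions}

We have shown that the tilted single family of planes used in present designs is not the best crystal orientation for the charm baryon EDM.
A crystal cut along $\langle111\rangle$, with twice the curvature and twice the tilt, contains two copies of the best $(110)$ setup.
The loss caused by the axis is given exactly by Eq.~(\ref{eq:K}).
Under assumptions (i)--(iii) and for a small magnetic anomaly, it leaves a gain of more than 1.8 in data taking time, whatever the production spectrum and the polarisation.
At equal tilt the $g$-factor is measured at least as well as before, and it stays uncorrelated with the EDM.

The total gain of 2.15 and the numerical comparison with lenses are estimates.
They indicate that, with optimised targets, the method matches the EDM efficiency of the proposed lens without focusing and exceeds it with focusing.
We have performed no simulation.
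The next steps are a measurement of skew-plane channeling in a long crystal as a function of the angle to the axis, which would fix $\chi_0$, and a study of the detector acceptance and backgrounds for the two beams.

\section*{Appendix A: Limit for one family of planes}

The polarisation law of~\cite{Fom,Aiola} has the form $\xi=\xi_0(1-e^{-\kappa p_t^2})$, with $p_t=\varepsilon\vartheta$.
Its square can be written as
\begin{equation}
\xi^2=\xi_0^2\kappa^2p_t^4\int_0^1\!\!\int_0^1 e^{-(r_1+r_2)\kappa p_t^2}\,dr_1\,dr_2 .
\end{equation}
Suppose that, at each energy, the spectrum $d^2N/d^2p_t$ is a positive superposition of Gaussians.
This includes the shapes $e^{-p_t/p_0}$ and $(1+p_t^2/p_0^2)^{-n}$.
Then, for any energy spectrum, Eq.~(\ref{eq:w}) makes $w$ a positive superposition of the functions $\vartheta^4e^{-\beta\vartheta^2}$.

For one such function, with $\tau=\beta b^2$, Eqs.~(\ref{eq:E}) and~(\ref{eq:M}) give
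\begin{equation}
\E(b)=\sqrt\pi\,\beta^{-5/2}\,\tau\left(\tau+\tfrac12\right)e^{-\tau},\qquad
\M(0)=\tfrac34\sqrt\pi\,\beta^{-5/2}.
\end{equation}
Their ratio is $\tfrac23\tau(1+2\tau)e^{-\tau}$.
It is largest at $\tau=(3+\sqrt{17})/4$, where it equals $0.9125$.
Both $\E$ and $\M$ are linear in $w$, so the same upper limit holds for every positive superposition.
This proves Eq.~(\ref{eq:ceiling}).

\end{document}
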